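\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\gtg}{\mathfrak g}
\newcommand{\gtor}{\gtg_{\mathrm{tor}}}
\newcommand{\gdiv}{\gtg_{\mathrm{div}}}
\newcommand{\nc}{\mathbb C}
\newcommand{\nz}{\mathbb Z}
\newcommand{\bB}{\mathbb B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\pa}{\partial}
\newcommand{\vep}{\varepsilon}
\newcommand{\no}[1]{{:}\,#1\,{:}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\begin{document}
\title{Hirota bilinear forms with area-preserving toroidal symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the $2$-toroidal Hirota hierarchies to hierarchies whose symmetry
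algebra contains all area-preserving vector fields, for every simple Lie
algebra. We determine all their regular formal solutions and give a Lax form.
It is the dispersionless KP hierarchy, or its modified version, coupled to a
gauge field.
\end{abstract}
\maketitle
\pagestyle{plain}

\section{Introduction}

Kac and Wakimoto \cite{kw} obtain a hierarchy of Hirota equations from each
vertex realization of the basic representation of an affine Lie algebra. The
equations say that a Casimir operator kills $\tau\otimes\tau$. By a theorem of
Peterson and Kac \cite{pk}, they cut out the group orbit of the vacuum.

Billig \cite{bil1}, and Iohara, Saito and Wakimoto \cite{isw}, carried the
construction over to the $2$-toroidal Lie algebra $\gtor$. The main result of
\cite{isw} is that, in types $A_l,D_l,E_l$, the $\gtor$-orbit of the vacuum
satisfies a Hirota hierarchy with extra times $w,u_1,u_2,\dots$. The Fock space
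contains further variables $v_1,v_2,\dots$, which are discarded because the
orbit does not depend on them. The question of Lax pairs, raised in
\cite{isw}, was later treated in type $A$ \cite{it,kit,wy}, and a bosonic
version of the hierarchy appears in \cite{yang}. In all these works the
symmetry algebra of the equations is $\gtor$ or its analogue in more variables.
It contains no vector fields.

Here we enlarge the symmetry to the Lie algebra $\gdiv$, obtained from $\gtor$
by adding all vector fields that preserve an area form. For
$d\log s\wedge d\log t$ this is the toroidal extended affine Lie algebra of
nullity $2$. We also treat $ds\wedge d\log t$, for which the Fock space of
\cite{isw} is sufficient. For any simple $\gtg$ and any positive integer level
we prove the following.
\begin{enumerate}
\item If the $v_n$ are kept and an anomaly term is added, the bilinear
equations become $\gdiv$-invariant. The hierarchies of \cite{isw} are
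reductions of the new ones (Lemma \ref{casimir}, Theorem \ref{hirota}).
\item Conversely, every formal solution with invertible leading coefficient
lies in the orbit of its leading term (Theorem \ref{orbit}).
\item These solutions correspond, up to explicit scalar factors, to solutions
of a Lax system. The derivatives $\pa_{v_n}\log\tau$ solve the dispersionless
(modified) KP hierarchy, and every formal solution of that hierarchy occurs
(Theorem \ref{lax}).
\end{enumerate}
In particular, the dispersionless KP equation acquires a bilinear form in the
usual sense of Hirota, with no limit taken. Vertex representations of toroidal
extended affine Lie algebras are due to Billig \cite{bil2}; see also
\cite{clt}. To our knowledge, no hierarchy has been attached to them before.

\section{Preliminaries on Lie algebras}

This section introduces $\gdiv$, its Fock module and its Casimir operator.

\subsection{The Lie algebras}

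Let $\gtg$ be a simple finite dimensional Lie algebra over $\nc$, with
invariant form normalized so that long roots have square length $2$. Let
$R\subset\nc[[w]]$ be a unital subalgebra stable under $\pa_w$. The toroidal
case is $R=\nc[t^{\pm1}]$ with $t=e^w$; the choice $R=\nc[[w]]$ allows
arbitrary formal solutions. Fix $\nu\in\{0,1\}$ and put
\[ A=R[s^{\pm1}],\qquad dr=s^{-\nu}ds,\qquad \pa_r=s^\nu\pa_s . \]
The area form is $dr\wedge dw$. Set
\[ \cK=(A\,dr\oplus A\,dw)/dA,\qquad
   \cS=\{\eta=a\pa_r+b\pa_w\mid a,b\in A,\ a_r+b_w=0\}, \]
and let $J_\eta$ be the Jacobian matrix of $(a,b)$ with respect to $(r,w)$.
Given numbers $k\ne0$ and $c$, define
\[ \gtor=\gtg\otimes A\oplus\cK,\qquad \gdiv=\gtor\oplus\cS, \]
where $\cK$ is central in $\gtor$ and
\begin{align*}
&[X\otimes f,Y\otimes g]=[X,Y]\otimes fg+(X,Y)\overline{g\,df},\\
&[\eta,X\otimes f]=X\otimes\eta(f),\qquad
 [\eta,\overline\alpha]=\overline{\mathrm{Lie}_\eta\,\alpha},\\
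&[\eta,\eta']=[\eta,\eta']_0-\frac{c}{24k}\,\overline{\tr(J_{\eta'}\,dJ_\eta)} .
\end{align*}
Here $[\ ,\ ]_0$ is the bracket of vector fields. The last term is a cocycle,
because it is a multiple of the pull-back of the toroidal cocycle of
$\mathfrak{sl}_2\otimes A$ by the homomorphism $\eta\mapsto\eta-J_\eta$. We
grade $\gdiv$ by $\deg s=1$, $\deg w=0$ and $\deg dr=-\deg\pa_r=1-\nu$.

When $R=\nc[t^{\pm1}]$, let $\int f$ be the coefficient of $s^{\nu-1}t^0$ in
$f\in A$. Define a symmetric form on $\gdiv$ by
\[ (X\otimes f\,|\,Y\otimes g)=(X,Y)\int fg,\qquad
   (\eta\,|\,\overline\alpha)=\int\alpha(\eta), \]
all other pairings being zero.

\begin{lemma}\label{form}
This form is non-degenerate and invariant.
\end{lemma}

\begin{proof}
The space $\cS$ is the annihilator of $dA$, so the form is well defined and
non-degenerate. For triples containing at most two vector fields, invariance
follows from $\int\eta(f)=0$. For three vector fields we need
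\[ \int\sum_{i,j,m}\eta''^{\,m}\,(\pa_m\pa_i\eta^j)\,(\pa_j\eta'^{\,i}) \]
to be totally antisymmetric. It is antisymmetric in $\eta,\eta'$ by the same
identity. Integrating $\pa_j$ by parts and using $\sum_j\pa_j\eta^j=0$ shows
that it is antisymmetric in $\eta',\eta''$.
\end{proof}

\subsection{Vertex representations}

Let $k$ be a positive integer and let $L(k\Lambda_0)$ be the irreducible
vacuum module of $\hat\gtg$, with highest weight vector $|0\rangle$. Let $V'$
be a highest weight Virasoro module with central charge $c'$ and highest
weight $h$. From now on
\[ c=\frac{k\dim\gtg}{k+h^\vee}+c'+2, \]
where $h^\vee$ is the dual Coxeter number, and we assume
\begin{equation}\label{shell}
 V'=\nc\quad\text{if }\nu=0,\qquad\qquad h=c/24\quad\text{if }\nu=1 .
\end{equation}
For $\nu=1$ one may take, for instance, a Verma module with any $c'$. Put
$V=L(k\Lambda_0)\otimes V'$. It carries the currents
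$X(z)=\sum X_nz^{-n-1}$ and the Virasoro field $T(z)=\sum L_nz^{-n-2}$, the
sum of the Sugawara field and the field of $V'$. Set
\[ \cF^\circ=V\otimes\nc[u_n,v_n\mid n>0],\qquad \cF=R\otimes\cF^\circ . \]
We grade $\cF=\bigoplus_{n\ge0}\cF_n$ by \emph{weight}, which is $L_0-h$ on
$V$, $n$ on $u_n$ and $v_n$, and $0$ on $R$. Thus $\cF_0=R\one$, where $\one$
is the top vector of $V$.

Write $u_0=w$ and $\pa_n=\pa/\pa u_n$, and put
\[ \gamma(z)=\sum_{n\ge0}u_nz^n-\sum_{n>0}\frac{z^{-n}}n\pa_{v_n},\qquad
   \beta(z)=\sum_{n\ge0}z^{-n-1}\pa_n+\sum_{n>0}nv_nz^{n-1}. \]
In \cite{isw}, the fields $\pa_z\gamma$, $\beta$, $e^\gamma$ are called
$\varphi$, $\varphi^\dagger$, $\Delta$. Normal ordering moves all derivatives
to the right. We use the abbreviations
\begin{gather*}
 \dot F=z^\nu\pa_zF,\qquad \oint F=\Res_z z^{-\nu}F,\\
 \hat X=z^\nu X(z),\qquad \hat\beta=z^\nu\beta(z),\qquad
 \hat T=z^{2\nu}T(z)-\frac{\nu c}{24}.
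\end{gather*}
Under $\oint$, an element $f\in A$ stands for the field $f(z,\gamma(z))$,
defined by Taylor expansion at $\gamma=w$.

The next lemma is a form of the construction of \cite{bil2}. We include a
proof, since we need both values of $\nu$ and the exact correction terms.

\begin{lemma}\label{rep}
The following formulas define a representation of $\gdiv$ on $\cF$, in which
elements of degree $m$ lower the weight by $m$:
\begin{gather*}
\pi(X\otimes f)=\oint f\hat X,\qquad
\pi(\overline{f\,dr+g\,dw})=k\oint(f+g\dot\gamma),\\
\pi(a\pa_r+b\pa_w)=\oint\Big(\no{(b-a\dot\gamma)\hat\beta}-a\hat T
 -\frac c{24}\,a_w\ddot\gamma\Big).
\end{gather*}
\end{lemma}

\begin{proof}
The modes of $\gamma$ commute, so the relations of $\gtor$ follow from those
of $\hat\gtg$. For $\eta=a\pa_r+b\pa_w\in\cS$ put $\chi=b-a\dot\gamma$. On
functions of $\gamma$, the commutator with $\oint\no{\chi\hat\beta}$ is the
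derivation $\mathsf d_\eta$ given by $\mathsf d_\eta\gamma=\chi$. We have
\begin{gather*}
 f_w\chi+a\dot f=\eta(f),\qquad
 \Big[\oint a\hat T,\oint f\hat X\Big]=-\oint a\dot f\hat X,\\
 \mathsf d_\eta\oint(f+g\dot\gamma)=\oint(f_w-g_r)\chi .
\end{gather*}
These identities give the brackets of $\cS$ with $\gtor$.

Write $\pi(\eta)=\pi_0(\eta)+\frac c{24}\kappa_\eta$ with
$\kappa_\eta=-\oint a_w\ddot\gamma$. We compute $[\pi_0(\eta),\pi_0(\eta')]$
by Wick's theorem. Since $a_r+b_w=0$, a variation $\epsilon$ of $\gamma$
changes $\chi$ by $-(a\epsilon)^{\cdot}$. So the single contractions of
$\beta$ with $\gamma$ contribute
\[ \oint\no{(ab'-a'b)^{\cdot}\,\hat\beta}+\oint(a_w\chi'-a'_w\chi)\hat T . \]
The contraction of $\hat\beta(z_1)$ with $\gamma(z_2)$ is
$z_1^\nu/(z_1-z_2)$. After one integration by parts in each variable, the
double contraction becomes $a(z_1)a'(z_2)(z_1z_2)^{2\nu}(z_1-z_2)^{-4}$. Its
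effect is to raise the central charge of $T$ from $c-2$ to $c$. Together with
the Virasoro commutator it therefore contributes
\[ \oint(\dot aa'-a\dot a')z^{2\nu}T+\frac c{12}\oint(\dddot a-\nu\dot a)a'
  =\oint(\dot aa'-a\dot a')\hat T-\frac c{12}\oint\ddot a\,\dot a' . \]
The total coefficient of $\hat T$ is $\eta'(a)-\eta(a')$. Also
$[\eta,\eta']_0=H_r\pa_w-H_w\pa_r$ with $H=ab'-a'b$. Hence
\begin{equation}\label{gf}
[\pi_0(\eta),\pi_0(\eta')]=\pi_0([\eta,\eta']_0)
   -\frac c{12}\oint\ddot a\,\dot a' .
\end{equation}

Next put $m_0=b_r$, $m_1=b_w$, $m_2=-a_w$ and
$\Theta=m_0+2m_1\dot\gamma+m_2\dot\gamma^2$. Then
$\mathsf d_\eta\dot\gamma=\Theta-a\ddot\gamma$, and so
\[ \mathsf d_\eta\kappa_{\eta'}=\oint\big(\eta(m_2')\ddot\gamma+m_2'\dot\Theta\big). \]
The function $m_2$ belonging to $[\eta,\eta']_0$ is
$\eta(m_2')-\eta'(m_2)+2(m_1m_2'-m_2m_1')$. With
$\langle i,j\rangle=m_i'\dot m_j-m_i\dot m_j'$, we get
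\[ \mathsf d_\eta\kappa_{\eta'}-\mathsf d_{\eta'}\kappa_\eta-\kappa_{[\eta,\eta']_0}
 =\oint\big(\langle2,0\rangle+2\langle2,1\rangle\dot\gamma
   +\langle2,2\rangle\dot\gamma^2\big). \]
On the other hand $-\dot a=m_1+m_2\dot\gamma$, and integration by parts gives
\begin{align*}
 2\oint\ddot a\,\dot a'&=\oint\big(\langle1,1\rangle+2\langle2,1\rangle\dot\gamma
   +\langle2,2\rangle\dot\gamma^2\big),\\
 \oint\tr(J_{\eta'}\dot J_\eta)&=\oint\big(\langle1,1\rangle-\langle2,0\rangle\big).
\end{align*}
Combining these three identities with (\ref{gf}), we obtain
\[ [\pi(\eta),\pi(\eta')]=\pi([\eta,\eta']_0)
   -\frac c{24}\oint\tr(J_{\eta'}\dot J_\eta). \qedhere \]
\end{proof}

We omit $\pi$ from now on.

\subsection{The Casimir operator}

Subscripts $1,2$ on $w$ and on fields refer to the two factors of
$\cF\otimes\cF$. Let $\{I^a\}$ be an orthonormal basis of $\gtg$, and put
\[ \xi=\gamma_1-\gamma_2,\qquad
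   C(z)=\sum_aI^a(z)\otimes I^a(z)-kT_1(z)-kT_2(z). \]
For $R=\nc[t^{\pm1}]$, let $\delta(\xi)=\sum_{l\in\nz}e^{l\xi}$ and define
\begin{multline}\label{omega}
\Omega=\Res_z z^\nu\,{:}\Big\{\delta(\xi)\Big(C(z)-k(\pa_z\xi)(\beta_1-\beta_2)\Big)\\
 +\frac{kc}{24}\Big(\delta''(\xi)(\pa_z\xi)^2+2\nu z^{-2}\delta(\xi)\Big)\Big\}{:}\,.
\end{multline}
The first line is the Casimir operator $\Omega_{\nu-1}$ of \cite{bil1,isw},
with $T$ including the field of $V'$. The second line is the anomaly term.

On a given vector, $\Omega$ produces a finite sum of distributions
$\delta^{(j)}(w_1-w_2)\Phi(w_1,w_2)$. As in \cite[Proposition 3]{bil1}, we
record them as polynomials in a parameter $\vep$:
\begin{equation}\label{symbol}
\delta^{(j)}(w_1-w_2)\Phi\ \longmapsto\
 \Big(\frac{\vep-D_w}2\Big)^j\Phi\Big|_{w_1=w_2=w},\qquad D_w=\pa_{w_1}-\pa_{w_2}.
\end{equation}
This identifies the space of such distributions with $R[\vep]$. Under the
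identification, $w_1,w_2$ act as $w\mp\pa_\vep$, and $\pa_{w_1},\pa_{w_2}$ act
as $\frac12(\pa_w\pm\vep)$. These rules make sense for every $R$. They define
a map
\[ \Omega:\cF\otimes\cF\longrightarrow\cF^\circ\otimes\cF^\circ\otimes R[\vep] \]
which raises the total weight by $1-\nu$, and a diagonal action of $\gdiv$ on
its target.

\begin{lemma}\label{casimir}
$\Omega$ commutes with the diagonal action of $\gdiv$.
\end{lemma}

\begin{proof}
First let $R=\nc[t^{\pm1}]$. Then $\gdiv$ is $\nz^2$-graded with finite
dimensional pieces, and $\cF$ is a graded module. The sum over dual
homogeneous bases for the form of Lemma \ref{form} maps $\cF\otimes\cF$ to the
product of its homogeneous components. By invariance of the form, this map
commutes with $\gdiv$. We show that it equals $\Omega$.

For $f=s^mt^l$ put $f^*=s^{\nu-1-m}t^{-l}$. For any two fields $F,F'$,
\[ \sum_f\oint fF\otimes\oint f^*F'=\oint\delta(\xi)F_1F'_2 . \]
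So $\gtg\otimes A$ contributes $\oint\delta(\xi)\sum_a\hat I^a\otimes\hat I^a$.
Since $\cS$ is the annihilator of $dA$, the canonical element of
$\cS\otimes\cK$ is
$\sum_f(f\pa_r\otimes\overline{f^*dr}+f\pa_w\otimes\overline{f^*dw})$. The
last formula of Lemma \ref{rep} is linear in $(a,b)$, so we may apply it term
by term. The result is
\[ -k\oint\Big(\no{\delta(\xi)\dot\xi\hat\beta_1}+\delta(\xi)\hat T_1
   +\frac c{24}\delta'(\xi)\ddot\gamma_1\Big). \]
Add the same expression with the two factors exchanged, and use
$\oint\delta'(\xi)\ddot\xi=-\oint\delta''(\xi)\dot\xi^2$. This gives
(\ref{omega}).

For general $R$, the algebra $\gdiv$ is spanned by $s^{\nu-1}\pa_w$, the
fields $g\pa_r$, the Hamiltonian fields of the functions $gs^m$, and the
elements $X\otimes gs^m$, $\overline{gs^mdr}$, $\overline{gs^mdw}$, where
$g\in R$. Apply the commutation relation for one of these to
$f\psi\otimes f'\psi'$, with $f,f'\in R$ and $\psi,\psi'\in\cF^\circ$. It
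becomes a finite set of multilinear differential identities in $g,f,f'$ with
constant coefficients. They hold for all exponentials $e^{lw}$, $l\in\nz$,
hence identically.
\end{proof}

\section{Hirota bilinear forms}

We now write down the hierarchy, solve it, and derive its Lax form.

\subsection{The hierarchy}

Let $\overline\cF=\prod_n\cF_n$. The group
$G_-=\exp\prod_{n>0}(\gdiv)_{-n}$ acts on it. Let $G$ be the group generated
by the exponentials of the elements of $\gdiv$ that act locally finitely on
$\cF$. For $\tau\in\overline\cF$ we use Hirota derivatives $D_{u_n},D_{v_n}$,
with $D_{u_0}=D_w$. The product $\tau\circ\tau$ takes values in the completion
of $V\otimes V$. With independent variables $\tilde u_n,\tilde v_n$, put
\[ \zeta(z)=\sum_{n>0}\Big(\tilde u_nz^n-\frac{z^{-n}}{2n}D_{v_n}\Big),\qquad
   \Pi(z)=\sum_{n\ge0}D_{u_n}z^{-n-1}+2\sum_{n>0}n\tilde v_nz^{n-1}. \]

\begin{thm}\label{hirota}
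The equation $\Omega(\tau\otimes\tau)=0$ is the hierarchy
\begin{multline}\label{H}
\Res_z z^\nu\Big\{C(z)-2k(\pa_z\zeta)\,\Pi
 +\frac{kc}{24}\Big((\vep-D_w)^2(\pa_z\zeta)^2+\frac{2\nu}{z^2}\Big)\Big\}\\
 \times e^{(\vep-D_w)\zeta}
 \exp\Big(\sum_{n>0}(\tilde u_nD_{u_n}+\tilde v_nD_{v_n})\Big)\,\tau\circ\tau=0 .
\end{multline}
The group $G_-$ permutes its solutions, and every element of the closure of
$G_-G(R\one)$ in $\overline\cF$ is a solution.
\end{thm}

\begin{proof}
Write the variables of the two factors as $u_n\pm\tilde u_n$ and
$v_n\pm\tilde v_n$. In a normally ordered expression, $\xi$ becomes
$w_1-w_2+2\zeta$ and $\beta_1-\beta_2$ becomes $\Pi$. Taylor's formula and
(\ref{symbol}) then turn (\ref{omega}) into (\ref{H}).

By (\ref{shell}), the series
$z^\nu\big(C(z)+\frac{\nu kc}{12}z^{-2}\big)\one\otimes\one$ has no pole. So
for $\tau=f\one$ the only possible residue in (\ref{H}) is
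$-2k\tilde u_1D_w\,f\circ f$, which is zero. By Lemma \ref{casimir}, the graded
subspace $\ker\Omega$ is stable under $\gdiv$. It is therefore stable under
the diagonal action of $G$, and its completion is stable under that of $G_-$.
Finally, each weight component of (\ref{H}) involves only finitely many
components of $\tau$, so the set of solutions is closed.
\end{proof}

Suppose that $k=1$ and that $\gtg$ is of type $A_l$, $D_l$ or $E_l$. The part
of $C(z)$ acting on $L(\Lambda_0)^{\otimes2}$ is the generating series of the
Kac--Wakimoto operators. In the homogeneous and principal realizations it is a
Hirota operator in the times $x_j$ \cite{kw,isw}. So for $\nu=0$, (\ref{H}) is
a system of scalar Hirota equations in all the variables $x,w,u,v$.

For $\nu=1$, let $\tau$ be independent of $v$ and proportional to the highest
weight vector in the factor $V'$. The terms of (\ref{H}) containing $\tilde v$
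or $(\pa_z\zeta)^2$ then have no residue, and $V'$ cancels the term
$2\nu/z^2$. What remains is the equation $\Omega_0(\tau\otimes\tau)=0$ that is
written out in Theorems 3.1 and 3.2 of \cite{isw}. Those hierarchies are thus
reductions of (\ref{H}).

\subsection{Solutions}

Call $\tau\in\overline\cF$ \emph{regular} if its component of weight zero is
$f\one$ with $f\in R^\times$. For $n>0$ let
$\mathfrak m_n\subset(\gdiv)_{-n}$ be spanned by
\[ \eta_n(g)=s^{-n}g\,\pa_w+\frac{s^{1-\nu-n}}{n+\nu-1}\,g_w\pa_r,\qquad
   X\otimes gs^{-n},\qquad \overline{gs^{-n}dw}, \]
where $g\in R$ and $X\in\gtg$. When $(\nu,n)=(0,1)$, we define
$\eta_1(g)=s^{-1}g\pa_w$ for $g\in\nc$ only.

\begin{thm}\label{orbit}
The regular solutions of {\rm(\ref{H})} are exactly the vectors
\[ \tau=\exp\Big(\sum_{n>0}Y_n\Big)(f\one),\qquad
   f\in R^\times,\quad Y_n\in\mathfrak m_n . \]
The data $f$ and $Y_n$ are determined by $\tau$.
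\end{thm}

The main step is to solve the linearized equation.

\begin{lemma}\label{tangent}
Let $f\in R^\times$ and $n>0$. The map $Y\mapsto Y(f\one)$ is a bijection from
$\mathfrak m_n$ onto the set of $\psi\in\cF_n$ such that
\begin{equation}\label{lin}
\Omega(\psi\otimes f\one+f\one\otimes\psi)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Each $Y(f\one)$ satisfies (\ref{lin}), by Lemma \ref{casimir}. Define the
\emph{charge} of a monomial to be its degree in the $u_m$ minus its degree in
the $v_m$, for $m>0$. Modulo terms of higher charge,
\begin{equation}\label{lead}
\begin{gathered}
\eta_n(g)(f\one)=nfg\,v_n\one,\qquad
(X\otimes gs^{-n})(f\one)=fg\,X_{-n}\one,\\
\overline{gs^{-n}dw}\,(f\one)=knfg\,u_n\one .
\end{gathered}
\end{equation}
These vectors have charges $-1$, $0$ and $1$, so the map is injective. For
surjectivity it suffices to show that the part $\psi_*$ of lowest charge of
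any solution $\psi$ is a sum of vectors (\ref{lead}). Indeed, after at most
three subtractions all charges exceed $1$, and the remainder must vanish.

Put $\vep=0$ in (\ref{H}). The series $\zeta$ has charge $1$, and
$\Pi-D_wz^{-1}$ has charge $-1$. So no term of $\Omega$ lowers the charge. The
part that preserves it is restriction to $w_1=w_2$, followed by the $R$-linear
operator
\[ \Omega^\circ=\sum_a\sum_{m\in\nz}Z_{a,\nu-1-m}\otimes Z^a_m
   -k(\Lambda\otimes1+1\otimes\Lambda). \]
Here, with $\beta^\circ=\beta-z^{-1}\pa_w$, the currents $Z_a$ run over
$I^a,\pa_z\gamma,\beta^\circ$, and the corresponding $Z^a$ are
$I^a,k\beta^\circ,k\pa_z\gamma$. Further,
$\Lambda=L^\circ_{\nu-1}-\nu h$, where $L^\circ_m$ are the modes of the
Virasoro field $T+\no{\pa_z\gamma\,\beta^\circ}$ on $\cF^\circ$.

Thus $\Omega^\circ(\psi_*\otimes\one+\one\otimes\psi_*)=0$. Write
$Z^a_n\psi_*=g^a\one$ with $g^a\in R$, and take the component whose second
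factor has weight zero. Since $\Lambda\one=Z^a_0\one=0$, we find
\[ k\Lambda\psi_*=\sum_ag^aZ_{a,\nu-1-n}\one
   =\frac1n\,\Lambda\sum_ag^aZ_{a,-n}\one . \]
The operator $\Lambda$ is injective in weight $n$. For $\nu=1$ it is
multiplication by $n$. For $\nu=0$, suppose that $L^\circ_{-1}\omega=0$ with
$\omega\neq0$ of weight $n$, and let $j\le n$ be maximal with
$(L_1^\circ)^j\omega\ne0$. Then
\[ 0=L^\circ_{-1}(L_1^\circ)^{j+1}\omega=-(j+1)(2n-j)(L_1^\circ)^j\omega, \]
a contradiction. So $\psi_*$ is an $R$-linear combination of $v_n\one$,
$X_{-n}\one$ and $u_n\one$.

It remains to show, for $(\nu,n)=(0,1)$, that the coefficient of $v_1\one$
lies in $\nc f$. In weight one the last two formulas in (\ref{lead}) are
exact, so we may assume that $\psi=fg\,v_1\one$. Put $\ell=\vep-D_w$ and
$\Phi=f(w_1)f(w_2)(g(w_1)-g(w_2))$. Along $\one\otimes\one$, the coefficients
of $\tilde u_2$ and of $\tilde u_1^2$ in (\ref{lin}) are the values at
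$w_1=w_2$ of
\[ k\Big(\ell D_w+\frac c{12}\ell^2\Big)\Phi,\qquad
   \frac k2\Big(\ell^2D_w+\frac c{24}\ell^3\Big)\Phi . \]
The coefficient of $\vep$ in the first is $2k(1-c/6)f^2g_w$. The coefficient
of $\vep^2$ in the second is $k(1-c/8)f^2g_w$. Hence $g_w=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{orbit}]
These vectors are solutions by Theorem \ref{hirota}. Conversely, let $\tau$ be
a regular solution. Suppose that $\exp(Y_1+\dots+Y_{n-1})(f\one)$ agrees with
$\tau$ in weights less than $n$. Both are solutions and $\Omega$ is
homogeneous, so their difference in weight $n$ satisfies (\ref{lin}). By Lemma
\ref{tangent} it equals $Y_n(f\one)$ for a unique $Y_n\in\mathfrak m_n$.
Adding $Y_n$ to the exponent gives agreement in weight $n$, and we conclude by
induction.
\end{proof}

\subsection{Lax form}

Fix commuting elements $e_1,e_2,\dots$ of $\gtg[s]$ and put
$\tau(x)=\exp(\sum_jx_je_j)\tau$. In a vertex realization one takes the
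Heisenberg generators that act by differentiation, and the $x_j$ are then the
Kac--Wakimoto times.

Let $B=R[[u_n,x_j\mid n,j>0]]$. Give $x_j$ weight $j$, and let $B_{\ge m}$ be
the ideal of series of weight at least $m$. Put
\[ \bB=\varprojlim_m\,(B/B_{\ge m})((z^{-1})),\qquad \bB_-=z^{-1}B[[z^{-1}]]. \]
Suppose that $p\in\bB$ reduces modulo $B_{\geq1}$ to an element of
$z+R[[z^{-1}]]$. By successive approximation, every element of $\bB$ has a
unique expansion in integer powers of $p$, and
\[ \bB=B\{p\}\oplus\bB_-, \]
where $B\{p\}$ consists of the series $\sum_{i\ge0}b_ip^i$ with $b_i\to0$ in
$B$. Also $\Res p^i\,dp=\delta_{i,-1}$. Here and below $d$ is the differential
in $z$, and $\pa_n$ is taken at fixed $z$ unless stated otherwise.

Consider a series
\[ \cM=w+\sum_{n>0}u_nz^n+\sum_{n>0}\phi_nz^{-n},\qquad \phi_n\in R[[u]], \]
with $\phi_1\in\nc$ if $\nu=0$. Define $p$ by
\[ p=z-\sum_{n>1}\frac{\pa_w\phi_n}{n-1}z^{1-n}\quad(\nu=0),\qquad
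   p=z\exp\Big(-\sum_{n>0}\frac{\pa_w\phi_n}nz^{-n}\Big)\quad(\nu=1), \]
so that $p^{-\nu}dp=\pa_0\cM\,z^{-\nu}dz$. For $n>0$ put
$\lambda_n=\pa_n\cM/\pa_0\cM$ and $\nabla_n=\pa_n-\lambda_n\pa_0$. A
\emph{Lax datum} is such an $\cM$, together with
$W\in\exp(\gtg\otimes\bB_-)$, such that for all $n,j>0$
\begin{gather}
\lambda_n\in B[p],\label{L1}\\
W^{-1}\nabla_nW,\quad W^{-1}(\pa_{x_j}-e_j(z))W\ \in\ \gtg\otimes B[p].\label{L2}
\end{gather}

Let us put these conditions in Lax form. The form
$\lambda_np^{-\nu}dp=\pa_n\cM\,z^{-\nu}dz$ has no residue. By (\ref{L1}) it
equals $dH_n$ for some $H_n\in B[p]$, which we normalize to have no $z^0$
term. Write $z=\cL(p)$ for the inverse series. Then $H_n$ is the polynomial
part of $\cL^{n+1-\nu}/(n+1-\nu)$. The equality
$\pa_n\pa_0\cM=\pa_0\pa_n\cM$ gives $p^{-\nu}\pa_np=\pa_0H_n$. So, with $p$ as
the independent variable in place of $z$,
\begin{equation}\label{nabla}
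\nabla_n=\pa_n-\{H_n,\cdot\,\},\qquad \{F,F'\}=p^\nu(F_pF'_w-F_wF'_p).
\end{equation}
The identities $\nabla_nz=\nabla_n\cM=0$ now read
\begin{equation}\label{dkp}
\frac{\pa\cL}{\pa u_n}=\{H_n,\cL\},\qquad \frac{\pa\cM}{\pa u_n}=\{H_n,\cM\}.
\end{equation}
For $\nu=0$ this is the dispersionless KP hierarchy with its Orlov function
$\cM$. For $\nu=1$ it is the modified hierarchy that forms one half of the
dispersionless Toda hierarchy; see \cite{tt}.

The $\nabla_n$ commute, since their commutators are multiples of $\pa_0$ that
kill $\cM$. By (\ref{L2}) and (\ref{nabla}),
\[ W^{-1}\circ\nabla_n\circ W,\qquad W^{-1}\circ(\pa_{x_j}-e_j)\circ W \]
are commuting first order operators with coefficients polynomial in $p$.
These are the Lax operators of (\ref{H}).

Finally, let $L^{\gtg}_m$ be the Sugawara operators. There is a unique
$\mathsf R_p=\exp(\sum_{n>0}a_nL^{\gtg}_{-n})$, with $a_n\in B$, that
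conjugates $X\otimes z^m$ into $X\otimes p^m$ for all $X$ and $m$. The
coefficient $a_n$ depends only on $\phi_1,\dots,\phi_n$.

\begin{thm}\label{lax}
{\rm(i)} Every regular solution of {\rm(\ref{H})} can be written uniquely as
\begin{equation}\label{dress}
\tau(x)=\exp\Big(-\sum_{n>0}nv_n\phi_n\Big)\,W\,\mathsf R_p\,(|0\rangle\otimes\rho),
\end{equation}
where $(\cM,W)$ is a Lax datum and $\rho$ lies in the completion of
$V'\otimes B$. For $\nu=0$, $\rho$ is a scalar.

{\rm(ii)} A Lax datum is determined by its value at $u=x=0$. This value is
arbitrary, apart from the condition $\phi_1\in\nc$ for $\nu=0$. For any
$f\in R^\times$, every Lax datum comes from a solution with leading term
$f\one$.

{\rm(iii)} Two regular solutions with the same leading term have the same Lax
datum if and only if they differ by a factor $\exp\Res g(z,\cM)\,d\cM$ with
$g\in s^{-1}R[[s^{-1}]]$.
\end{thm}

For $R=\nc[[w]]$, every initial value of $p$, and hence of $\cL$, is attained.
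Therefore every formal solution $\cL$ of the dispersionless hierarchy comes
from a solution of (\ref{H}).

In the proof, Step 2 adapts the Riemann--Hilbert argument of Takasaki and
Takebe \cite{tt}, and Step 3 adapts the dressing argument of Hollowood and
Miramontes \cite{hm}.

\begin{proof}
By Theorem \ref{orbit}, $\tau=e^Y(f\one)$. Let $\eta$ be the vector field part
of $Y$, and put
\[ P=e^\eta(s)\in s+R[[s^{-1}]],\qquad Q=e^\eta(w)\in w+s^{-1}R[[s^{-1}]]. \]
Then $P^{-\nu}(P_sQ_w-P_wQ_s)=s^{-\nu}$. Moreover, there is a
$\Gamma_0\in\exp(\gtg\otimes s^{-1}R[[s^{-1}]])$ such that
\begin{equation}\label{ann}
\begin{aligned}
\Ad(e^Y)\,\overline{s^ndw}&=\overline{P^n(Q_s\,ds+Q_w\,dw)} &&(n>0),\\
\Ad(e^Y)(X\otimes s^n)&\equiv\Ad(\Gamma_0)(X\otimes P^n)&&(n\ge0),
\end{aligned}
\end{equation}
the second relation holding modulo the completion of $\cK$. The left-hand
sides kill $\tau$, because $\overline{s^ndw}$ and $X\otimes s^n$ kill $f\one$.

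\emph{Step 1: dependence on $v$.} For any $\phi_n\in R[[u]]$ put
$E_\phi=\exp(-\sum nv_n\phi_n)$. If $\sigma$ is independent of $v$, then
$\gamma(z)$ acts on $E_\phi\sigma$ as $\cM$. Let $K_n$ be the first operator
in (\ref{ann}), divided by $k$. It is $\pa_{v_n}$ plus terms of degree less
than $n$, and it multiplies $E_\phi\sigma$ by
\[ \Res\tilde p^{\,n}dq,\qquad \tilde p=P(z,\cM),\quad q=Q(z,\cM). \]
This residue is $-n\phi_n$ plus an $R$-linear combination of monomials
$u^\alpha\prod_i\phi_{n_i}$ with $\sum n_i<n+\mathrm{wt}(u^\alpha)$. Let
$\phi_{n,m}$ be the component of $\phi_n$ of weight $m$. The equations
\begin{equation}\label{rh}
\Res\tilde p^{\,n}dq=0\qquad(n>0)
\end{equation}
express $\phi_{n,m}$ through the $\phi_{n',m'}$ with $n'+m'<n+m$. So they have
a unique solution $\phi$.

Put $\sigma=\tau|_{v=0}$. The difference $\tau-E_\phi\sigma$ is killed by all
$K_n$ and vanishes at $v=0$. Its component of lowest weight would be killed by
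all $\pa_{v_n}$ and would vanish at $v=0$. Hence $\tau=E_\phi\sigma$.

\emph{Step 2: proof of {\rm(\ref{L1})}.} By (\ref{rh}),
$q=w+\sum_{i\ge0}q_i\tilde p^{\,i}$. At $u=0$ we have $q-w=O(z^{-1})$, so all
$q_i$ lie in $B_{\ge1}$. For $n\ge0$ put
\[ \mu_n=\delta_{n,0}+\sum_{i\ge0}(\pa_nq_i)\tilde p^{\,i}\in B\{\tilde p\}. \]
Then $\mu_0$ is a unit of $B\{\tilde p\}$. Since $(P,Q)$ preserves area,
\[ \pa_n\cM\,z^{-\nu}dz
  =\tilde p^{\,-\nu}(\pa_nq\,d\tilde p-\pa_n\tilde p\,dq)
  =\mu_n\,\tilde p^{\,-\nu}d\tilde p . \]
Thus $\lambda_n=\mu_n/\mu_0\in B\{\tilde p\}$.

If $\nu=0$, taking residues gives $\phi_1\in\nc$, and $dp=\mu_0\,d\tilde p$
gives $p\in B\{\tilde p\}$. If $\nu=1$, taking residues gives $\pa_0q_0=0$.
Then $p$ is a multiple of
$\tilde p\exp\big(\sum_{i>0}(\pa_0q_i)\tilde p^{\,i}/i\big)$ by an element of
$B$, so again $p\in B\{\tilde p\}$. Both $B\{p\}$ and $B\{\tilde p\}$ are
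complements to $\bB_-$, so they are equal. Since $\lambda_n=O(z^n)$, it is a
polynomial in $p$.

\emph{Step 3: the wave function.} Put
$\Gamma=\exp(\sum x_je_j(z))\,\Gamma_0(z,\cM)$. Modulo $B_{\ge1}$ it lies in
$\exp(\gtg\otimes\bB_-)$. Successive approximation therefore gives
$\Gamma=W\Gamma_+$, where $W\in\exp(\gtg\otimes\bB_-)$ and $\Gamma_+$ is the
exponential of an element of $\gtg\otimes B\{p\}$ that vanishes modulo
$B_{\ge1}$. We have $\nabla_n\Gamma=0$ and $\pa_{x_j}\Gamma=e_j\Gamma$. So the
two expressions in (\ref{L2}) equal $-(\nabla_n\Gamma_+)\Gamma_+^{-1}$ and
$-(\pa_{x_j}\Gamma_+)\Gamma_+^{-1}$. By (\ref{nabla}) they lie in
$\gtg\otimes B\{p\}$. They have finite order in $z$, which proves (\ref{L2}).

The elements of $\cK$ act on $E_\phi\sigma$ by scalars in $B$. By the second
line of (\ref{ann}), $W^{-1}\sigma(x)$ is therefore an eigenvector, with
eigenvalues in $B$, for all of
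\[ \Ad(\Gamma_+)(\gtg\otimes B\{\tilde p\})=\gtg\otimes B\{p\}. \]
So $\mathsf R_p^{-1}W^{-1}\sigma(x)$ is an eigenvector for $\gtg[z]$. As
$\gtg[z]$ is perfect, it kills this vector. The only such vectors in
$L(k\Lambda_0)$ are the multiples of $|0\rangle$, which gives (\ref{dress}).

For uniqueness, $\pa_{v_n}\tau=-n\phi_n\tau$ determines $\cM$ and $p$. The
coefficient of $|0\rangle$ then determines $\rho$. Finally, $W$ is determined
by $W\mathsf R_p|0\rangle$, because $X\mapsto X_{-n}|0\rangle$ is injective
for $n>0$. This proves (i).

\emph{Step 4: initial values.} By (\ref{L1}), $\lambda_n$ is the polynomial
part in $p$ of $z^n/\pa_0\cM$. Let $(\ )_-$ be the projection to $\bB_-$ along
$B\{p\}$. A Lax datum satisfies
\begin{gather*}
\pa_n\cM=\lambda_n\pa_0\cM,\qquad
W^{-1}\pa_nW=(\lambda_nW^{-1}\pa_0W)_-,\\
W^{-1}\pa_{x_j}W=(W^{-1}e_jW)_- .
\end{gather*}
The right-hand sides involve derivatives in $w$ only. So all Taylor
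coefficients of the datum are determined by its value $(\phi^0,W^0)$ at
$u=x=0$.

Write $W^0=\exp\sum_{n>0}\theta^0_nz^{-n}$. By (\ref{dress}), $\phi^0_n$ and
$\theta^0_n$ depend only on the components of $\tau$ of weight at most $n$,
hence only on $f,Y_1,\dots,Y_n$. By (\ref{lead}), they vary with $Y_n$ as
follows.
\begin{itemize}
\item Adding $\eta_n(g)$ changes $\phi^0_n$ by $-g$.
\item Adding $X\otimes gs^{-n}$ fixes $\phi^0_n$ and changes $\theta^0_n$ by
$gX$.
\item Adding $\overline{gs^{-n}dw}$ fixes both.
\end{itemize}
We can therefore choose the $Y_n$ successively so as to attain any initial
value. This proves (ii).

The factors in (iii) are the actions of the exponentials of the negative
elements $\overline{g\,dw}$. They preserve solutions, leading terms and Lax
data. Conversely, suppose that two solutions have the same datum and agree in
weights less than $n$. By the list above, their elements $Y_n$ differ by some
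$\overline{gs^{-n}dw}$ with $g\in R$. Applying its exponential to one of them
gives agreement in weight $n$. Induction proves (iii).
\end{proof}

\subsection{Examples}

Let $\nu=0$, and let $\tau_0$ be the coefficient of $\one$ in $\tau(x)$. In
the principal realization of $\gtg=\mathfrak{sl}_2$ at level one, $\tau_0$ is
the whole tau function. Its equations are obtained from (\ref{H}) by inserting
the factor $\exp\sum_jy_jD_{x_j}$ and substituting, as in \cite{bil1},
\begin{multline*}
z^2C(z)=\frac18\cosh\sum_j\Big(4y_jz^{j/2}-\frac2jD_{x_j}z^{-j/2}\Big)-\frac18\\
 -\frac14\Big(\sum_j\big(2jy_jz^{j/2}+D_{x_j}z^{-j/2}\big)\Big)^2,
\end{multline*}
where $j$ runs over the odd positive integers.

The following equations hold for every $\gtg$ and every regular solution.
Since $\phi_1$ is constant, we may put $D_{v_1}=0$. At $\vep=0$, the
coefficients of $\tilde v_3\tilde u_1$, $\tilde v_4\tilde u_1$ and
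$\tilde v_3\tilde u_2$ in (\ref{H}), along $\one\otimes\one$, give
\begin{align*}
(D_wD_{v_3}-3D_{u_1}D_{v_2})\,\tau_0\circ\tau_0&=0,\\
(8D_wD_{v_4}-16D_{u_1}D_{v_3}+3D_w^2D_{v_2}^2)\,\tau_0\circ\tau_0&=0,\\
(12D_wD_{v_4}-16D_{u_1}D_{v_3}-24D_{u_2}D_{v_2}+3D_w^2D_{v_2}^2)\,\tau_0\circ\tau_0&=0.
\end{align*}
Put $U=\pa_w\phi_2=-\frac12\pa_w\pa_{v_2}\log\tau_0$. By (\ref{dress}), these
three equations amount to
\[ \pa_w\phi_3=2\pa_1\phi_2,\qquad 3\pa_1\phi_3=2\pa_w\phi_4-3U^2,\qquad
   \pa_w\phi_4=3\pa_2\phi_2 . \]
Eliminating $\phi_3$ and $\phi_4$, we obtain the dispersionless KP equation
\[ (U_{u_2}-UU_w)_w=U_{u_1u_1}. \]

Next write $W=\exp(\theta z^{-1}+\cdots)$. Then $\theta_{-1}|0\rangle$ is the
component of $\tau(x)/\tau_0$ in the weight one subspace of $V$. The first two
Lax operators are
\begin{align*}
&\pa_{u_1}-p\,\pa_w+U_w\pa_p-\theta_w,\\
&\pa_{u_2}-(p^2+U)\pa_w+(pU_w+U_{u_1})\pa_p-p\,\theta_w-\theta_{u_1}.
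\end{align*}
Their commutativity gives, besides the equation for $U$,
\[ \theta_{wu_2}-\theta_{u_1u_1}-(U\theta_w)_w+[\theta_w,\theta_{u_1}]=0 . \]
This is the gauge field equation on a dispersionless KP background studied by
Bogdanov \cite{bog}.

Finally, suppose that $e_1=E+sF$ with $E,F\in\gtg$. This covers the homogeneous
realization, where $E=0$ and $F$ lies in a Cartan subalgebra. It also covers
the principal one, where $E$ is the sum of the simple root vectors and $F$ is
a lowest root vector. The Lax operator for $x_1$ is
$\pa_{x_1}-pF-E-[F,\theta]$. Commuting it with the first operator above gives
\[ \theta_{wx_1}=[F,\theta_{u_1}]+[E+[F,\theta],\theta_w]+U_wF . \]
The last term is absent for solutions that do not depend on $v$.

\section{Discussion}

Each of the three summands of $\gdiv$ has its own role in (\ref{dress}). The
vector fields create the dispersionless background $\cM$, the currents create
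the wave function $W$, and the K\"ahler differentials account for the scalar
freedom of $\tau$. For $\phi=0$ we have $p=z$ and $\nabla_n=\pa_n-z^n\pa_w$.
In that case Theorem \ref{lax} provides Lax operators for the hierarchies of
\cite{isw} in all types and in both realizations.

The anomaly term cannot be dropped. For $\nu=0$ one has
\[ \eta_2(g)\one=\Big(2g\,v_2-g_wL_{-2}-\frac c{12}g_{ww}u_2\Big)\one . \]
Insert this vector in (\ref{lin}) with $f=1$, and take the coefficient of
$\tilde u_3\,\one\otimes\one$. The first line of (\ref{omega}) contributes
$kc\,\vep g_w$, and the second contributes $-kc\,\vep g_w$.

For $\nu=1$ there is a second obstruction. Without assuming (\ref{shell}), one
finds
\[ \Omega(\one\otimes\one)=k\Big(\frac c{12}-2h\Big)\delta(w_1-w_2)\,\one\otimes\one . \]
On the Fock space of \cite{isw} we have $h=0$ and $c=\operatorname{rank}\gtg+2$,
so the vacuum does not solve the invariant equation. This is why the factor
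$V'$ is introduced. If one chooses $h=0$ and $c'$ such that $c=0$, both anomaly
terms disappear.

Our classification covers regular formal solutions only, and makes no claim
about convergence. We have also not treated higher nullity, where the
representations of \cite{bil2} involve additional $\mathfrak{sl}_n$-currents.
It would be interesting to know whether their Casimir operators bilinearize
the heavenly equations.

\end{document}
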